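\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rmo}{\mathring{\mathrm{Rm}}}
\newcommand{\nnm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Y}{Y}

\begin{document}

\title{Integral pinching by reduction to the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral Bochner--Weitzenb\"ock theorem of V.~Bour and G.~Carron, including its equality case. On the product of the manifold with a suitable flat torus, a harmonic form of any degree gives a harmonic form of middle degree. After one conformal change of the product, the classical Bochner argument applies. No Kato inequality and no nonlinear analysis are needed.
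\end{abstract}
\maketitle

\section{Introduction}

The Bochner method bounds the Betti numbers of a closed Riemannian manifold by means of a pointwise condition on its curvature. For example, S.~Gallot and D.~Meyer showed in \cite{GM} that a nonnegative curvature operator forces all harmonic forms to be parallel. In dimension four, M.~Gursky discovered that sharp results of this kind hold under integral conditions \cite{Gu1,Gu2}. V.~Bour and G.~Carron then obtained such results in higher dimensions and degrees \cite{BC}.

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold of dimension $n\ge4$, with scalar curvature $R_g$. The integral conditions involve the Yamabe invariant
\begin{equation}\label{eq:Y}
\Y(M,[g])=\inf\left\{\int_M\Bigl(\tfrac{4(n-1)}{n-2}|du|^2+R_gu^2\Bigr)dv_g\ ;\ \nnm{u}_{L^{\frac{2n}{n-2}}}=1\right\}.
\end{equation}
When a smooth positive function $u$ attains this infimum, the metric $u^{\frac4{n-2}}g$ and its constant multiples are called \emph{Yamabe minimizers}. They have constant scalar curvature.

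Write $-\rho_g$ for the smallest eigenvalue of the traceless part of the curvature operator. Write $-r_k$ for the smallest eigenvalue of the traceless part of the Bochner--Weitzenb\"ock curvature $\mcR_k$ on $k$-forms. We prove the following two statements, which are Theorem~A and Theorem~2.2 of \cite{BC} (we use the numbering of the arXiv version).

\begin{theo}[Bour--Carron]\label{thm:A}
Let $1\le k\le\frac{n-3}2$ or $k=\frac n2$, and suppose that
\begin{equation}\label{eq:A}
\nnm{\rho_g}_{L^{\frac n2}}\le\frac1{n(n-1)}\Y(M,[g]).
\end{equation}
Then
\begin{itemize}
\item either $b_k(M)=0$,
\item or \eqref{eq:A} is an equality and $1\le b_k(M)\le\binom nk$. Moreover, after a conformal change if $k=\frac n2$, the metric $g$ is a Yamabe minimizer, its harmonic $k$-forms are parallel, and $\rho_g=\frac1{n(n-1)}R_g$ at every point.
\end{itemize}
\end{theo}

\begin{theo}[Bour--Carron]\label{thm:B}
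Let $1\le k\le\frac{n-3}2$ or $k=\frac n2$, and suppose that
\begin{equation}\label{eq:B}
\nnm{r_k}_{L^{\frac n2}}\le\frac{k(n-k)}{n(n-1)}\Y(M,[g]).
\end{equation}
Then
\begin{itemize}
\item either $b_k(M)=0$,
\item or \eqref{eq:B} is an equality and $1\le b_k(M)\le\binom nk$. Moreover, after a conformal change if $k=\frac n2$, the metric $g$ is a Yamabe minimizer, its harmonic $k$-forms are parallel, and $r_k=\frac{k(n-k)}{n(n-1)}R_g$ at every point.
\end{itemize}
\end{theo}

Theorem~\ref{thm:B} is the integral Bochner--Weitzenb\"ock theorem, on which the results of \cite{BC} for closed manifolds are built. The original proof applies the refined Kato inequality \cite{Br,CGH} to a harmonic form $\xi$. It regularizes a fractional power of $|\xi|$ at its zeros, passes to the limit, and inserts the result in a one-parameter family of modified Yamabe functionals. In the middle degree it also needs the regularity and positivity of weak minimizers of \eqref{eq:Y}.

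Our proof uses none of these tools. It rests on the following observation: if $\xi$ is a harmonic $k$-form on $M$, then
\[
\xi\wedge dt_1\wedge\dots\wedge dt_{n-2k}
\]
is a harmonic form \emph{of middle degree} on $M\times\bT^{n-2k}$. It therefore stays harmonic under every conformal change of the product. We take as conformal factor a power of the first eigenfunction of a Schr\"odinger operator on $M$. The integral pinching then makes the curvature term of this form pointwise nonnegative, and the usual Bochner argument gives both the vanishing and the equality case.

In the middle degree, where there is no torus, this is M.~Gursky's method of modified scalar curvature \cite{Gu1,Gu2}. M.~Listing used that method in all even dimensions \cite[Section~2.5]{Li}, relying as we do on an observation of J.-P.~Bourguignon \cite{Bou}. Earlier, W.~Seaman had derived the refined Kato inequality for $2$-forms in dimension four from conformal invariance \cite{Se}. For $k=1$, our Schr\"odinger operator is the one studied in \cite{BC2}. Combining extra circle factors with a first eigenfunction is a familiar device in the study of scalar curvature (see \cite{GL}). Recently, G.~Wang and W.~Wei gave a different proof, also by linear methods, of M.~Gursky's theorem on $1$-forms in dimension four \cite{WW}. To our knowledge, the use of a torus to bring every degree to the middle degree is new.

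Theorem~\ref{thm:A} follows at once from Theorem~\ref{thm:B}, except for one assertion. When $k=\frac n2$, the pointwise equality for $\rho_g$ has to survive the conformal change, although $\rho_g$ is not conformally covariant. This point arises however Theorem~\ref{thm:B} is proved, and the arXiv version of \cite{BC} does not discuss it. We supply an argument for it.

The paper is arranged as follows. Section~\ref{sec:BW} recalls the Bochner--Weitzenb\"ock formula and its behaviour under conformal changes. Section~\ref{sec:int} contains the whole proof of Theorem~\ref{thm:B}. Section~\ref{sec:op} deduces Theorem~\ref{thm:A}.

\section{The Bochner--Weitzenb\"ock formula}\label{sec:BW}

We use the nonnegative Laplacian $\Delta=d^*d$, and we identify vectors with $1$-forms. On a closed manifold, a harmonic $k$-form satisfies
\begin{equation}\label{eq:bochner}
\int\bigl(|\nabla\xi|^2+\langle\mcR_k\xi,\xi\rangle\bigr)dv_g=0.
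\end{equation}
We recall the usual expression of $\mcR_k$ (see \cite{GM} or \cite[Chapter~9]{Pe}). The space $\Lambda^2\simeq\mathfrak{so}(n)$ acts on forms, with $e_i\wedge e_j$ generating the rotations of the plane $(e_i,e_j)$. Let $Q$ be a symmetric endomorphism of $\Lambda^2$, with orthonormal eigenvectors $A_\alpha$ and eigenvalues $q_\alpha$. It defines a symmetric endomorphism $\mcR_k(Q)$ of $\Lambda^k$, linear in $Q$, by
\begin{equation}\label{eq:RQ}
\langle\mcR_k(Q)\xi,\xi\rangle=\sum_\alpha q_\alpha|A_\alpha\cdot\xi|^2 .
\end{equation}
Then $\mcR_k=\mcR_k(\Rm)$, where $\Rm$ is the curvature operator. Its traceless part is $\mcR_k(\Rmo)$, where $\Rmo=\Rm-\frac{R_g}{n(n-1)}\Id$.

For a symmetric $2$-tensor $S$, define $D_S(v\wedge w)=Sv\wedge w+v\wedge Sw$. Let $(e_i)$ be an orthonormal eigenbasis of $S$ with eigenvalues $s_i$, and write $\xi=\sum_I\xi_Ie_I$. The $e_i\wedge e_j$ are eigenvectors of $D_S$ with eigenvalues $s_i+s_j$, and
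\begin{equation}\label{eq:rot}
|(e_i\wedge e_j)\cdot\xi|^2=\sum_{|I\cap\{i,j\}|=1}\xi_I^2 .
\end{equation}
Hence
\begin{equation}\label{eq:DS}
\langle\mcR_k(D_S)\xi,\xi\rangle=\sum_I\xi_I^2\sum_{i\in I,\ j\notin I}(s_i+s_j).
\end{equation}
With $S=g/2$, this gives $\mcR_k(\Id)=k(n-k)\Id$. So the smallest eigenvalue of $\mcR_k$ is
\begin{equation}\label{eq:mu}
\mu=\frac{k(n-k)}{n(n-1)}R_g-r_k .
\end{equation}
In the middle degree, \eqref{eq:DS} gives J.-P.~Bourguignon's observation:
\begin{equation}\label{eq:mid}
\mcR_m(D_S)=m\,(\tr S)\Id\qquad\text{in dimension }2m .
\end{equation}

\begin{lem}\label{lem:conf}
Let $(N,h)$ be a closed manifold of dimension $2m\ge4$, and let $\hat h=u^{\frac2{m-1}}h$ with $u>0$. Then $h$ and $\hat h$ have the same harmonic $m$-forms, and
\[
\hat\mcR_m=u^{-\frac2{m-1}}\left(\mcR_m+\frac m{m-1}\,\frac{\Delta u}u\,\Id\right).
\]
\end{lem}

\begin{proof}
A form is harmonic when it is closed and $L^2$-orthogonal to the exact forms, and the $L^2$ product of $m$-forms is conformally invariant. This proves the first claim. Next, write $\hat h=e^{2f}h$. By \cite[Theorem~1.159]{Be},
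\begin{equation}\label{eq:confRm}
\Rm_{\hat h}=e^{-2f}(\Rm_h+D_S),\qquad S=-\nabla df+df\otimes df-\tfrac12|df|^2h .
\end{equation}
Since $u=e^{(m-1)f}$, we have $\tr S=\Delta f-(m-1)|df|^2=\frac{\Delta u}{(m-1)u}$. The formula now follows from \eqref{eq:mid}.
\end{proof}

\section{The integral Bochner--Weitzenb\"ock theorem}\label{sec:int}

Fix $1\le k\le\frac n2$ and set $m=n-k$. The function $\mu$ in \eqref{eq:mu} is Lipschitz. By standard linear theory, the operator $\frac m{m-1}\Delta+\mu$ has a positive first eigenfunction $u\in C^2(M)$, which we normalize:
\begin{equation}\label{eq:u}
\frac m{m-1}\Delta u+\mu u=\lambda u,\qquad \nnm{u}_{L^{\frac{2n}{n-2}}}=1 .
\end{equation}

\subsection{The reduction to the middle degree}

Let $N=M\times\bT^{n-2k}$, so that $N=M$ when $k=\frac n2$. This manifold has dimension $2m$. We endow it with the metrics
\[
h=g+dt_1^2+\dots+dt_{n-2k}^2\qquad\text{and}\qquad\hat h=u^{\frac2{m-1}}h .
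\]
To a $k$-form $\xi$ on $M$ we associate the $m$-form $\omega_\xi=\xi\wedge dt_1\wedge\dots\wedge dt_{n-2k}$ on $N$.

\begin{prop}\label{prop:key}
If $\lambda\ge0$ and $b_k(M)\ne0$, then $\lambda=0$, and $\omega_\xi$ is $\hat h$-parallel for every harmonic $k$-form $\xi$. Moreover, $b_k(M)\le\binom nk$ and $u$ is smooth.
\end{prop}

\begin{proof}
Let $\xi\neq0$ be harmonic and let $\omega=\omega_\xi$. The metric $h$ is a product and the $dt_i$ are parallel. So $\omega$ is $h$-harmonic, and
\[
\langle\mcR_m\omega,\omega\rangle_h=\langle\mcR_k\xi,\xi\rangle_g\ge\mu|\omega|_h^2 .
\]
By Lemma~\ref{lem:conf} and \eqref{eq:u}, the form $\omega$ is $\hat h$-harmonic and
\[
\langle\hat\mcR_m\omega,\omega\rangle_{\hat h}\ge u^{-\frac2{m-1}}\Bigl(\mu+\frac m{m-1}\frac{\Delta u}u\Bigr)|\omega|^2_{\hat h}=\lambda\,u^{-\frac2{m-1}}|\omega|^2_{\hat h}.
\]
Now apply \eqref{eq:bochner} on $(N,\hat h)$. The identity holds for our $C^2$ conformal factor, because it holds for smooth ones and passes to $C^2$ limits. We get
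\[
\int_N\Bigl(|\hat\nabla\omega|_{\hat h}^2+\lambda\,u^{-\frac2{m-1}}|\omega|_{\hat h}^2\Bigr)dv_{\hat h}\le0 .
\]
Thus $\lambda=0$ and $\hat\nabla\omega=0$.

In particular, $|\omega|_{\hat h}=u^{-\frac m{m-1}}|\xi|_g$ is a nonzero constant. So $\xi$ has no zero and $u$ is smooth. Evaluation at a point is therefore injective on harmonic $k$-forms, which gives $b_k(M)\le\binom nk$.
\end{proof}

\subsection{The vanishing result}

Suppose that $k\neq\frac{n-1}2$ and that \eqref{eq:B} holds. Write $\Y=\Y(M,[g])$ and
\[
c=\frac{k(n-k)}{n(n-1)},\qquad
\varepsilon=\frac m{m-1}-\frac{4(n-1)}{n-2}\,c=\frac{m\,(n-2k)(n-2k-2)}{(m-1)\,n\,(n-2)}\ge0 .
\]
Multiply \eqref{eq:u} by $u$, integrate, and use $\mu=cR_g-r_k$. This gives
\begin{equation}\label{eq:sum}
\begin{split}
\lambda\int_Mu^2dv_g={}&\varepsilon\int_M|du|^2dv_g
+c\left[\int_M\Bigl(\tfrac{4(n-1)}{n-2}|du|^2+R_gu^2\Bigr)dv_g-\Y\right]\\
&+\left[\nnm{r_k}_{L^{\frac n2}}-\int_Mr_ku^2dv_g\right]+\Bigl[c\Y-\nnm{r_k}_{L^{\frac n2}}\Bigr].
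\end{split}
\end{equation}
The three brackets are nonnegative, by \eqref{eq:Y}, the H\"older inequality and \eqref{eq:B} respectively. Hence $\lambda\ge0$. By Proposition~\ref{prop:key}, either $b_k(M)=0$, or $\lambda=0$ and all four terms on the right of \eqref{eq:sum} vanish.

\subsection{The equality case}

Suppose that $b_k(M)\ne0$. Proposition~\ref{prop:key} gives $b_k(M)\le\binom nk$. The vanishing of the last bracket says that \eqref{eq:B} is an equality. The vanishing of the first bracket says that $\tilde g=u^{\frac4{n-2}}g$ is a Yamabe minimizer.

\smallskip
\noindent\textbf{When $k\le\frac{n-3}2$.} Here $\varepsilon>0$, so $u$ is constant and $g$ itself is a Yamabe minimizer. Equation \eqref{eq:u} becomes $\mu=0$, that is, $r_k=cR_g$. The metric $\hat h$ is a constant multiple of $h$, so $\hat\nabla\omega_\xi=0$ means that $\nabla\xi=0$.

\smallskip
\noindent\textbf{When $k=\frac n2$.} Here $N=M$ and $\hat h=\tilde g$, so the harmonic $k$-forms are $\tilde g$-parallel. By Lemma~\ref{lem:conf}, the smallest eigenvalue of $\mcR_k$ for $\tilde g$ is $\lambda u^{-\frac2{m-1}}=0$, that is, $r_k(\tilde g)=cR_{\tilde g}$.

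\smallskip
This completes the proof of Theorem~\ref{thm:B}.\qed

\begin{rems}
i) The proof also applies to the degree $k=\frac{n-2}2$, which is not in the statement. If \eqref{eq:B} holds in this degree and $b_k(M)\neq0$, then \eqref{eq:B} is an equality, nonzero harmonic $k$-forms vanish nowhere, and $b_k(M)\le\binom nk$.

ii) The coefficient $\frac m{m-1}$ is the inverse of the exponent $\frac{n-1-k}{n-k}$ which the refined Kato inequality provides in \cite{BC}. Here it comes from the conformal Laplacian in dimension $2(n-k)$.
\end{rems}

\section{Pinching involving the curvature operator}\label{sec:op}

We now prove Theorem~\ref{thm:A}. Since $\Rmo+\rho_g\Id\ge0$, formula \eqref{eq:RQ} gives the Gallot--Meyer inequality
\[
0\le r_k\le k(n-k)\rho_g .
\]
Thus \eqref{eq:A} implies \eqref{eq:B}. If $b_k(M)\neq0$, then \eqref{eq:B} is an equality by Theorem~\ref{thm:B}. Hence \eqref{eq:A} is an equality too, and $r_k=k(n-k)\rho_g$ everywhere. Theorem~\ref{thm:B} now gives every assertion of Theorem~\ref{thm:A}, except the pointwise equality when $k=\frac n2$.

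\subsection*{The pointwise equality in the middle degree}

Let $n=2m$. From now on, $h$ denotes the Yamabe minimizer given by Theorem~\ref{thm:B}. Write $g=\phi^{-2}h$, and let $H$ be the traceless Hessian of $\phi$ with respect to $h$. Taking traceless parts in Lemma~\ref{lem:conf} and in \eqref{eq:confRm}, we find
\[
r_m(g)=\phi^2r_m(h),\qquad \Rmo_g=\phi^2\bigl(\Rmo_h+\phi^{-1}D_H\bigr).
\]
We know that $r_m(g)=m^2\rho_g$ and $r_m(h)=\frac{m^2}{n(n-1)}R_h$. Hence $\rho_g=\frac{\phi^2}{n(n-1)}R_h$, and
\begin{equation}\label{eq:Q}
Q:=\Rm_h+\phi^{-1}D_H=\phi^{-2}\bigl(\Rmo_g+\rho_g\Id\bigr)\ge0 .
\end{equation}
It is enough to show that $\Rm_h\ge0$, for then
\[
\rho_h\le\frac{R_h}{n(n-1)}=\frac{r_m(h)}{m^2}\le\rho_h .
\]
The next proposition does this, and so finishes the proof of Theorem~\ref{thm:A}. Besides the de Rham splitting theorem, it uses two classical results, valid in dimension at least $3$.
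\begin{itemize}
\item Y.~Tashiro \cite[Theorem~1]{Ta}: suppose that a complete connected manifold carries a nonconstant function with two critical points, whose Hessian is everywhere proportional to the metric. Then the manifold is conformally diffeomorphic to the round sphere.
\item M.~Obata \cite{Ob}: a metric of constant scalar curvature in the conformal class of the round sphere has constant positive sectional curvature.
\end{itemize}

\begin{prop}\label{prop:rho}
Let $(M^{2m},h)$, $m\geq2$, be a closed connected manifold with constant scalar curvature and a parallel $m$-form $\xi\neq0$. Let $\phi>0$ be a smooth function with traceless Hessian $H$. If $Q=\Rm+\phi^{-1}D_H$ is nonnegative, then so is $\Rm$.
\end{prop}

\begin{proof}
We may assume that $H\not\equiv0$. By \eqref{eq:mid}, we have $\mcR_m=\mcR_m(Q)\ge0$.

\smallskip
\noindent\textbf{When $m=2$.} Passing to a double cover if necessary, we orient $M$ so that $\xi$ has a nonzero self-dual part. Then $h$ is K\"ahler with constant scalar curvature, so its Ricci form is harmonic. This form is parallel by \eqref{eq:bochner}.

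If $h$ is Einstein, then $\Rm$ preserves $\Lambda^2_+$ and $\Lambda^2_-$, while $D_H$ exchanges them. So $\Rm$ is the block-diagonal part of $Q$, and it is nonnegative.

Otherwise, the eigenspaces of the Ricci tensor are two parallel plane fields $T_1$ and $T_2$. The metric is locally a product of surfaces of constant curvatures $K_1$ and $K_2$. Testing $Q$ on $\Lambda^2T_i$ gives $\phi K_i+\tr(H|_{T_i})\ge0$. The function $\tr(H|_{T_i})$ is the scalar product of $\nabla d\phi$ with a parallel tensor, so its integral vanishes. Hence $K_i\ge0$.

\smallskip
\noindent\textbf{When $m\ge3$.} Let $\mathfrak s=\{A\in\Lambda^2;\ A\cdot\xi=0\}$. As $\xi$ is parallel, $\mathfrak s$ is parallel and contains the image of $\Rm$. It follows that $\langle\mcR_m(Q)\xi,\xi\rangle=\langle\mcR_m\xi,\xi\rangle=0$. Since $Q\geq0$, formula \eqref{eq:RQ} shows that $\mathfrak s$ contains the image of $Q$. So it also contains the image of $D_H$.

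At a point where $H\ne0$, take an orthonormal eigenbasis $(e_i)$ of $H$, with eigenvalues $s_i$. By \eqref{eq:rot}, we have $s_i+s_j=0$ whenever $\xi_I\ne0$, $i\in I$ and $j\notin I$. Thus $H$ has two opposite eigenvalues, with eigenspaces $V$ and $V^\perp$ of dimension $m$, and $\xi$ is a combination of their volume forms. Because $m\ge3$, the forms $(e_i\wedge e_j)\cdot\xi$ with $e_i\in V$ and $e_j\in V^\perp$ are nonzero and pairwise orthogonal. Therefore $\mathfrak s=\Lambda^2V\oplus\Lambda^2V^\perp$. The only nontrivial invariant subspaces of this algebra are $V$ and $V^\perp$, so $\xi$ determines the pair $\{V,V^\perp\}$.

This pair is consequently preserved by parallel transport. The universal cover of $M$ splits as $(X_1,h_1)\times(X_2,h_2)$, and $H$ is everywhere a multiple of $h_1-h_2$. The mixed part of $\nabla d\phi$ vanishes, so
\[
\phi=\phi_1(x_1)+\phi_2(x_2),\qquad\nabla d\phi_i=a_i(x_i)\,h_i .
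\]
Each $X_i$ has constant scalar curvature. Each $\phi_i$ attains its maximum and its minimum, since $\phi$ does.

If $\phi_2$ is not constant, then $X_2$ is a round sphere by the two results quoted above. If $\phi_2$ is constant, the restriction of $Q$ to $\Lambda^2TX_2$ is $\Rm_{X_2}-\phi^{-1}a_1\Id$. Choosing for $x_1$ a minimum point of $\phi_1$, where $a_1\ge0$, we obtain $\Rm_{X_2}\ge0$ at every $x_2$. The same argument applies to $X_1$, so $\Rm\geq0$.
\end{proof}

\begin{rem}
The case $H\not\equiv0$ does occur in Theorem~\ref{thm:A}. Let $h$ be the product of the unit metrics on $\bS^m\times\bS^m$, which is Einstein and hence a Yamabe minimizer. Let $\phi=1+tx$, where $x$ is a linear coordinate on the first sphere. The eigenvalues of $\Rm_h+\phi^{-1}D_H$ are $0$ and $1\pm tx/\phi$. For small $t\ne0$, the metric $g=\phi^{-2}h$ therefore has $\rho_g=\frac{\phi^2}{n(n-1)}R_h$, and it satisfies \eqref{eq:A} with equality.
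\end{rem}

\end{document}
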